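\documentclass[a4paper,english]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\title[The Sobolev inequality for differential forms]{An Elementary Proof of the Sobolev Inequality for Differential Forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Sobolev inequality of Gol'dshtein and Troyanov for differential forms on a compact manifold, in the full range of exponents. It rests on convolution in a tubular neighbourhood and uses no elliptic theory, no cohomology and no gluing of local constructions.
\end{abstract}

\maketitle

\section{Introduction}

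The subject of this paper is the following theorem of Gol'dshtein and Troyanov \cite[Theorem 1.1]{GT}.

\begin{thm}\label{th.main}
Suppose that $(M,g)$ is a smooth compact Riemannian manifold of dimension $n$, that $1\leq k\leq n$ and that $1<p,q<\infty$. Write $Z^{k-1}$ for the space of smooth closed $(k-1)$-forms. The inequality
\begin{equation}\label{eq.sob}
 \inf_{\zeta\in Z^{k-1}}\|\theta-\zeta\|_{L^q(M)}\leq C\,\|d\theta\|_{L^p(M)}
\end{equation}
holds for all $(k-1)$-forms $\theta$ in $L^q$, with $C$ independent of $\theta$, if and only if
\begin{equation}\label{eq.cond}
 \frac1p-\frac1q\leq\frac1n .
\end{equation}
\end{thm}

Here $d$ is the weak differential, and the right hand side of (\ref{eq.sob}) is infinite unless $d\theta\in L^p$. The delicate case is the critical one, where equality holds in (\ref{eq.cond}).

\medskip

For $k=1$ this is the usual Sobolev--Poincar\'e inequality for functions. In higher degree, the classical argument combines Hodge theory and the Sobolev embedding with the $L^p$ elliptic estimate or the $L^p$ Gaffney inequality; see \cite{Scott,ISS}, the appendix of \cite{GT} and, for a recent account, \cite[\S 1.1]{GHS}. It depends on Calder\'on--Zygmund theory.

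The main proof in \cite{GT} avoids these estimates. It starts from the homotopy operator of Iwaniec and Lutoborski on convex domains \cite{IL}, which is bounded by the Hardy--Littlewood--Sobolev theorem, and composes de Rham's local regularizations along an atlas. This identifies the $L_{q,p}$-cohomology with the de Rham cohomology. The inequality then follows from the finite dimensionality of the latter and the theory of Banach complexes.

Other ways to pass from local to global are known. Shartser \cite{Sh} works through the \v{C}ech--de Rham double complex; he treats smooth forms and does not reach the critical case. Local homotopies can also be glued by a partition of unity, as in \cite{CM} for Lipschitz domains and in \cite{BFP} for contact manifolds. The gluing leaves commutator terms which gain only one derivative, so that more work is needed to arrive at smooth forms.

\medskip

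Our goal is a proof in which there is nothing to glue. We embed $M$ in $\R^N$, pull $\theta$ back to a tubular neighbourhood, mollify at scale $t$ and restrict to $M$. By Cartan's formula, the $t$-derivative of the resulting form $R_t\theta$ is a smooth exact form plus a term bounded by an average of $|d\theta|$ at scale $t$. One scalar estimate then shows that $\theta-R_1\theta$ lies within $C\|d\theta\|_{L^p}$ of $Z^{k-1}$, and the term $R_1\theta$ is removed by compactness.

Beyond calculus and integration theory, we use only the existence of an embedding with a tubular neighbourhood, and the weak compactness of bounded sequences in $L^q$. The scalar estimate is proved in a few lines, for all exponents at once. Thus we assume neither the Sobolev inequality for functions, nor the Hardy--Littlewood--Sobolev theorem, nor any maximal or interpolation theorem.

\medskip

The companion result \cite[Theorem 1.2]{GT} comes out of the same construction.

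\begin{thm}\label{th.prim}
With $M,k,p,q$ as above, the following are equivalent:
\begin{enumerate}[(i)]
\item every closed $k$-form $\omega\in L^p$ has a primitive $\theta$ with $\|\theta\|_{L^q}\leq C\|\omega\|_{L^p}$, where $C$ is independent of $\omega$;
\item condition (\ref{eq.cond}) holds and $H^k_{\mathrm{DeRham}}(M)=0$.
\end{enumerate}
\end{thm}

The ingredients are classical, and only their combination into a direct proof is claimed here. Averaging translations and their Cartan homotopies is de Rham's regularization in Euclidean space \cite[\S 15]{dR}. Smoothing on a manifold through an embedding appears in Nash \cite{Nash}, and transferring Euclidean homotopy formulas by a neighbourhood retraction is a device of Federer and Fleming \cite{FF}. Bounding an averaged homotopy by a Riesz potential is the idea of \cite{IL}. That a homotopy from the identity to a compact operator forces $d$ to have closed range is a standard principle, used for instance in \cite{CM}.

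\bigskip

{\footnotesize
\begin{enumerate}
\item[\textbf{Content}]
\item[1.] Introduction
\item[2.] Definitions
\item[3.] Averages of functions
\item[4.] Regularization of forms and the Sobolev inequality
\item[5.] Relation with $L_{q,p}$-cohomology
\item[Appendix.] Manifolds with boundary
\end{enumerate}
}

\medskip

Section 2 fixes the notation and the embedding, and section 3 contains the scalar estimates. Theorem \ref{th.main} is proved at the end of section 4 and Theorem \ref{th.prim} in section 5. As in \cite{GT}, the manifold has no boundary; the appendix shows that Theorem \ref{th.main} remains true if it has one.

\medskip

\textbf{Remark.} In contrast with \cite{Sh}, our argument gives no explicit constant. It also uses the compactness of $M$, and does not replace the regularization on non compact manifolds studied in \cite[\S 12]{GT}.

\section{Definitions}

The manifold $M$ need not be connected or orientable. We write $\|\cdot\|_r$ for the norm of $L^r(M)$. The letter $C$ stands for constants which depend only on the exponents, on $M$ and on choices made once and for all.

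For locally integrable forms, $d\theta=\omega$ means that this equation holds in the sense of distributions in every chart. Equivalently, by mollification in a chart, $\theta$ is locally the $L^1$-limit of smooth forms whose differentials tend to $\omega$ in $L^1$. Let $\Omega^{k-1}_{q,p}(M)$ be the space of $(k-1)$-forms $\theta\in L^q$ with $d\theta\in L^p$, and put
\[
 D(\theta):=\inf_{\zeta\in Z^{k-1}}\|\theta-\zeta\|_q .
\]
This is a seminorm on $L^q$ which vanishes on $Z^{k-1}$ and satisfies $D(\theta)\leq\|\theta\|_q$.

\medskip

All Riemannian metrics on $M$ give equivalent $L^r$-norms. By Whitney's embedding theorem, we may therefore assume that $M$ is a submanifold of $\R^N$ with the induced metric. Let $j:M\to\R^N$ be the inclusion. The tubular neighbourhood theorem provides $\delta>0$ such that $(y,w)\mapsto y+w$ is a diffeomorphism
\[
 \{(y,w): y\in M,\ w\perp T_yM,\ |w|<\delta\}\longrightarrow U:=\{z:\dist(z,M)<\delta\},
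\]
and $|w|=\dist(y+w,M)$. See \cite[Chapter 6]{Lee} for both theorems. After a dilation we may take $\delta=2$. Define the retraction $\pi:U\to M$ by $\pi(y+w)=y$. On the compact set $\{|w|\leq 1\}$, the differential of $\pi$ and the Jacobian of $(y,w)\mapsto y+w$ are bounded.

By Fubini's theorem in the variables $(y,w)$, the pullback $\pi^*$ preserves local integrability and local $L^1$-convergence. Hence the rule
\begin{equation}\label{eq.pull}
 d\pi^*\theta=\pi^*d\theta
\end{equation}
extends from smooth forms to all $\theta\in L^1$ with $d\theta\in L^1$.

\section{Averages of functions}

For a measurable function $f\geq0$ on $M$, a point $x\in M$ and $0<t\leq1$, we set
\[
 P_tf(x):=\int_{|v|<1}f(\pi(x-tv))\,dv,\qquad If(x):=\int_0^1P_tf(x)\,dt ,
\]
where $v$ ranges over the unit ball of $\R^N$.

\begin{lem}\label{lem.av}
For $1\leq r<\infty$ and $0<t\leq 1$ we have
\[
 \|P_tf\|_r\leq C\|f\|_r\qquad\text{and}\qquad \sup_M P_tf\leq C\,t^{-n/r}\|f\|_r .
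\]
\end{lem}

\textbf{Proof} If $z=y+w$ lies in the Euclidean ball $B(x,t)$, then $|w|<t$ and $|y-x|<2t$. The normal vectors $w$ at $y$ with $|w|<t$ fill a volume $Ct^{N-n}$, so
\[
 P_tf(x)=t^{-N}\int_{B(x,t)}f(\pi (z))\,dz\leq C\,t^{-n}\int_{M\cap B(x,2t)}f(y)\,dy .
\]
This gives the second estimate for $r=1$. Since $M$ is covered by finitely many Lipschitz graphs, we have $\vol(M\cap B(y,2t))\leq Ct^n$, and integration in $x$ gives the first estimate for $r=1$. The general case follows from H\"older's inequality $(P_tf)^r\leq CP_t(f^r)$.
\qed

\medskip

The next lemma is a form of the Hardy--Littlewood--Sobolev inequality. Its proof performs two familiar steps at once: the splitting of a potential at a well chosen scale (\cite[Chapter V]{Stein}, \cite{Hed}), and the truncation of Marcinkiewicz (\cite[Chapter I]{Stein}).

\begin{lem}\label{lem.pot}
If $1<p,q<\infty$ satisfy (\ref{eq.cond}), then $\|If\|_q\leq C\|f\|_p$.
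\end{lem}

\textbf{Proof} We may assume $\|f\|_p=1$. For $\lambda\geq1$, put $s=\lambda^{-1/n}$ and $f_\lambda=f\,\mathbf{1}_{\{f^p>\lambda\}}$. Condition (\ref{eq.cond}) gives $s\lambda^{1/p}\leq\lambda^{1/q}$. For $t<s$ we use $f\leq f_\lambda+\lambda^{1/p}$. For $s\leq t\leq 1$ we use $P_tf\leq Ct^{-n/p}\leq Ct^{-1-n/q}$. Thus
\[
 If\leq\int_0^sP_tf_\lambda\,dt+Cs\lambda^{1/p}+Cs^{-n/q}
   \leq\int_0^sP_tf_\lambda\,dt+K\lambda^{1/q},
\]
with $K$ independent of $f$ and $\lambda$. The last integral has $L^1$-norm at most $Cs\|f_\lambda\|_1$ by Lemma \ref{lem.av}, and it exceeds $K\lambda^{1/q}$ wherever $If>2K\lambda^{1/q}$. By Chebyshev's inequality,
\[
 \vol\{(If/2K)^q>\lambda\}\leq Cs\lambda^{-1/q}\|f_\lambda\|_1\leq C\lambda^{-1/p}\int_{\{f^p>\lambda\}}f .
\]
For $\lambda<1$ we bound the left hand side by $\vol(M)$. Integration in $\lambda$ yields
\[
 \int_M\Big(\frac{If}{2K}\Big)^q\leq\vol(M)+C\int_Mf\,\Big(\int_0^{f^p}\lambda^{-1/p}d\lambda\Big)
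 =\vol(M)+\frac{Cp}{p-1}.
\]
\qed

\section{Regularization of forms and the Sobolev inequality}

\subsection{The regularization and homotopy operators}

Fix a smooth function $\rho$ with compact support in the open unit ball of $\R^N$ and with $\int\rho=1$. Given an integrable form $\theta$ on $M$, we view $\alpha=\pi^*\theta$ as a function on $U$ with values in the exterior algebra of $(\R^N)^*$. For $0<s\leq1$ we define
\begin{align*}
 R_s\theta&:=j^*\int_{\R^N}\alpha(x-sv)\,\rho(v)\,dv,\\
 A_s\theta&:=j^*\int_s^1\!\!\int_{\R^N}\iota_v\alpha(x-tv)\,\rho(v)\,dv\,dt .
\end{align*}
Here $\iota_v$ is the contraction with the constant vector $v$; it is zero on functions. The integrals are forms in the variable $x$ on the open set $\{\dist(x,M)<1\}$, and $j^*$ restricts them to $M$.

\begin{prop}\label{prop.reg}
Let $\theta$ be an integrable form on $M$, let $0<s\leq 1$ and $1<q<\infty$.
\begin{enumerate}[a.)]
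\item The forms $R_s\theta$ and $A_s\theta$ are smooth, and at every point
\[
 |R_s\theta|\leq CP_s|\theta|,\qquad |A_s\theta|\leq CI|\theta| .
\]
\item If $d\theta\in L^1$, then $dR_s\theta=R_sd\theta$ and
\begin{equation}\label{eq.hom}
 R_s\theta-R_1\theta=dA_s\theta+A_sd\theta .
\end{equation}
\item If $\theta\in L^q$, then $\|R_s\theta-\theta\|_q\to0$ as $s\to0$.
\item If a bounded sequence $\theta_i$ tends weakly to $\theta$ in $L^q$, then $\|R_1\theta_i-R_1\theta\|_q\to0$.
\end{enumerate}
\end{prop}

\textbf{Proof} (a) The substitutions $z=x-sv$ and $z=x-tv$ turn both integrals into convolutions of the coefficients of $\alpha$ with smooth kernels supported in the unit ball. Hence they are smooth. The estimates hold because $|\alpha|\leq C\,|\theta|\circ\pi$ at distance at most $1$ from $M$.

\smallskip

(b) By (\ref{eq.pull}), we have $d\alpha=\pi^*d\theta$. If $\alpha$ is any smooth form, Cartan's formula $\partial_v\alpha=d\iota_v\alpha+\iota_vd\alpha$ gives
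\[
 \alpha(x-sv)-\alpha(x-v)=\int_s^1(d\iota_v\alpha+\iota_vd\alpha)(x-tv)\,dt .
\]
Integrate against $\rho(v)\,dv$ and apply $j^*$. Since $d$ commutes with translations and with $j^*$, we get both identities. In general, we apply this to mollifications $\alpha_i$ of $\alpha$ in $\R^N$. We have $\alpha_i\to\alpha$ and $d\alpha_i\to d\alpha$ in $L^1$ on compact subsets of $U$. The kernels being smooth, each term converges on $M$ with all its derivatives.

\smallskip

(c) If $\theta$ is continuous, then $R_s\theta$ tends uniformly to $j^*\pi^*\theta=\theta$. Continuous forms are dense in $L^q$, and the operators $R_s$ are uniformly bounded on $L^q$ by (a) and Lemma \ref{lem.av}.

\smallskip

(d) By (a) and Lemma \ref{lem.av}, we have $|R_1\eta(x)|\leq C\|\eta\|_q$ for all $\eta\in L^q$ and $x\in M$. So each component of $R_1\eta(x)$ is a bounded linear functional of $\eta$. Therefore $R_1\theta_i\to R_1\theta$ pointwise and boundedly, hence in $L^q$.
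\qed

\subsection{Proof of Theorem \ref{th.main}: the condition is sufficient}

Assume (\ref{eq.cond}) and let $\theta\in\Omega^{k-1}_{q,p}(M)$. Since $dA_s\theta\in Z^{k-1}$, formula (\ref{eq.hom}), property (a) and Lemma \ref{lem.pot} give
\[
 D(R_s\theta-R_1\theta)\leq\|A_sd\theta\|_q\leq C\|d\theta\|_p ,
\]
with $C$ independent of $s$. Letting $s\to0$ and using (c), we obtain
\begin{equation}\label{eq.key}
 D(\theta-R_1\theta)\leq C\|d\theta\|_p .
\end{equation}

Suppose that (\ref{eq.sob}) fails for every constant. Then there are forms $\theta_i\in\Omega^{k-1}_{q,p}(M)$ with $D(\theta_i)=1$ and $\|d\theta_i\|_p\to0$. Subtracting elements of $Z^{k-1}$, we may assume $\|\theta_i\|_q\leq2$. A subsequence then converges weakly in $L^q$ to a form $\theta$, and $d\theta=0$. By (a) and (b), we have $R_1\theta\in Z^{k-1}$. Now (\ref{eq.key}) and (d) give
\[
 1=D(\theta_i-R_1\theta)\leq D(\theta_i-R_1\theta_i)+\|R_1\theta_i-R_1\theta\|_q\longrightarrow0,
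\]
a contradiction.
\qed

\subsection{Proof of Theorem \ref{th.main}: the condition is necessary}\label{sec.nec}

We combine scaling with the pairing against test forms used in \cite[\S 8]{GT}. Inequality (\ref{eq.sob}) implies the following property, which is all we shall use:

\smallskip

$(*)$ \emph{for every smooth $(k-1)$-form $\theta$ there is $\eta\in L^q$ with $d\eta=d\theta$ and $\|\eta\|_q\leq C\|d\theta\|_p$.}

\smallskip

Identify a coordinate ball of $M$ with the unit ball of $\R^n$. Choose smooth forms $\theta$ and $\gamma$ of degrees $k-1$ and $n-k$, compactly supported in this ball, with $\int d\theta\wedge\gamma=1$. For instance, take any such $\theta$ with $d\theta\neq0$, and let $\gamma$ be a multiple of $*d\theta$. For $0<\varepsilon<1$, let $\theta_\varepsilon$ and $\gamma_\varepsilon$ be their pullbacks under $x\mapsto x/\varepsilon$, extended by zero. With $q'=q/(q-1)$, we have
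\[
 \|d\theta_\varepsilon\|_p\leq C\varepsilon^{\frac np-k},\qquad
 \|d\gamma_\varepsilon\|_{q'}\leq C\varepsilon^{\frac n{q'}-(n-k+1)}=C\varepsilon^{k-1-\frac nq}.
\]
If $\eta_\varepsilon$ is the form associated with $\theta_\varepsilon$ by $(*)$, then
\[
 1=\int d\theta_\varepsilon\wedge\gamma_\varepsilon=\Big|\int\eta_\varepsilon\wedge d\gamma_\varepsilon\Big|
 \leq C\|d\theta_\varepsilon\|_p\,\|d\gamma_\varepsilon\|_{q'}\leq C\varepsilon^{\frac np-\frac nq-1}.
\]
Letting $\varepsilon\to0$ gives (\ref{eq.cond}). The proof of Theorem \ref{th.main} is complete.
\qed

\section{Relation with $L_{q,p}$-cohomology}

Following \cite{GT}, let $Z^k_p(M)$ be the space of weakly closed $k$-forms in $L^p$, and let
\[
 H^k_{q,p}(M):=Z^k_p(M)/d\Omega^{k-1}_{q,p}(M).
\]
We first recover the comparison theorem for compact manifolds from \cite[\S 12]{GT}.

\begin{prop}\label{prop.coh}
If $1<p,q<\infty$ satisfy (\ref{eq.cond}) and $1\leq k\leq n$, then the natural map $H^k_{\mathrm{DeRham}}(M)\to H^k_{q,p}(M)$ is bijective.
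\end{prop}

\textbf{Proof} Let $\omega\in Z^k_p(M)$. Since $I|\omega|\in L^q$, the integral defining $A_s\omega$ converges absolutely for $s=0$ at almost every point of $M$. By dominated convergence, $A_s\omega\to A_0\omega$ in $L^q$. In the limit, (\ref{eq.hom}) becomes
\[
 \omega=R_1\omega+dA_0\omega .
\]
As $R_1\omega$ is smooth and closed, the map is surjective.

If $\omega$ is smooth, then so is $A_0\omega$, by differentiation under the integral sign. If moreover $\omega=d\theta$ with $\theta\in L^q$, then $R_1\theta+A_0\omega$ is a smooth primitive of $\omega$. So the map is injective.
\qed

\medskip

\textbf{Proof of Theorem \ref{th.prim}} Assume (i). Then $(*)$ holds, and (\ref{eq.cond}) follows by section \ref{sec.nec}. We also have $H^k_{q,p}(M)=0$, so Proposition \ref{prop.coh} gives (ii).

Assume (ii), and let $\omega\in Z^k_p(M)$ be non zero. By Proposition \ref{prop.coh}, we can write $\omega=d\theta$ with $\theta\in L^q$. Theorem \ref{th.main} provides $\zeta\in Z^{k-1}$ with $\|\theta-\zeta\|_q\leq2C\|\omega\|_p$, and $\theta-\zeta$ is the required primitive.
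\qed

\medskip

\textbf{Remark.} On any Riemannian manifold, compact or not, $\Omega^{k-1}_{q,p}/Z^{k-1}_q$ is a Banach space with the norm $\inf_{\zeta\in Z^{k-1}_q}\|\theta-\zeta\|_q+\|d\theta\|_p$. The operator $d$ maps it injectively and boundedly into $L^p$. By the open mapping theorem, the range is closed exactly when this operator is bounded below, that is, when (\ref{eq.sob}) holds with $Z^{k-1}_q$ in place of $Z^{k-1}$. This is the criterion of \cite[Theorem 6.2]{GT}. It was not needed above; on a compact manifold the closedness of the range is now a consequence of Theorem \ref{th.main}.

\section*{Appendix: Manifolds with boundary}

Suppose that $M$ is compact with smooth boundary, the weak differential being taken in the interior. Section \ref{sec.nec} applies without change. For the sufficiency, use a collar to form the double $M'$, with its reflection $\sigma$ and a smooth $\sigma$-invariant metric. Extend $\theta\in\Omega^{k-1}_{q,p}(M)$ and $\omega=d\theta$ to $\sigma$-invariant forms $\theta'$ and $\omega'$ on $M'$. It is enough to check that $d\theta'=\omega'$, for we can then apply Theorem \ref{th.main} on $M'$ and restrict to $M$.

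Take a chart $(y,r)$ in which $M=\{r\geq0\}$ and $\sigma(y,r)=(y,-r)$. Let $\gamma$ be a test form of degree $n-k$ in this chart and put $\beta=\gamma-\sigma^*\gamma$. Since $\sigma$ reverses the orientation, the identity $\int\omega'\wedge\gamma=(-1)^k\int\theta'\wedge d\gamma$ is equivalent to
\[
 \int_{r>0}\omega\wedge\beta=(-1)^k\int_{r>0}\theta\wedge d\beta .
\]
Let $\chi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The last identity holds with $\beta_\varepsilon=\chi(r/\varepsilon)\beta$ in place of $\beta$. Because $dr\wedge\beta=O(r)$, the forms $\beta_\varepsilon$ and $d\beta_\varepsilon$ are uniformly bounded, and they tend pointwise to $\beta$ and $d\beta$ on $\{r>0\}$. Dominated convergence finishes the proof.
\qed

\end{document}
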